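\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\title[Free homotopy classes and global continuability]{Families of periodic orbits: free homotopy classes and global continuability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

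\begin{abstract}
We determine when the homotopy class of a periodic orbit forces the orbit to continue globally in a one-parameter family of differential equations. Kvalheim and Bloch proved a continuation theorem for orbits on which a closed 1-form has nonzero integral. We show that it suffices for the orbit not to be freely homotopic to any of its multiple covers. The conclusion then holds in the strongest classical form, with minimal periods and without their additional alternative. This hypothesis is optimal: on every orientable manifold of dimension at least five, every class that violates it contains a stable orbit of a smooth family for which the conclusion fails. In particular, the virtual periods in the theorem of Alligood and Yorke cannot be replaced by minimal periods, and five is the least dimension of a Euclidean counterexample. We also find the exact condition in dimension four.
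\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the periodic orbits of a $C^1$ family of vector fields
\begin{equation}\label{eq:ode}
\dot x=f(x,\mu),\qquad (x,\mu)\in Q\times\R,
\end{equation}
on a smooth $n$-manifold $Q$. An orbit without the Floquet multiplier $1$ persists under small changes of $\mu$, and the continuation problem asks how far the resulting branch extends. We contribute (i) a global continuation theorem whose only further hypothesis concerns the free homotopy class of the orbit, and (ii) examples showing that this hypothesis cannot be weakened.

The early theory \cite{Fu,AY78,CM} follows branches in the space of triples $(x,\mu,T)$, where $T$ is any period. A branch may then be unbounded only because it keeps returning to the same orbits, traversed more and more times. Later work \cite{MY,CMY,AMY83,AlY,Fi88} follows branches in $(x,\mu)$-space. For generic families its conclusions involve minimal periods. For arbitrary families they involve \emph{virtual} periods, which can be unbounded while minimal periods stay bounded. Kvalheim and Bloch \cite{KB} showed that a closed 1-form can take the place of virtual periods. Our results identify the topological condition behind their theorem and show what happens without it.

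Throughout, $U\subset Q\times\R$ is open and $\Phi$ is the local flow of $(f,0)$. Periodic orbits are nonstationary, and $\cP$ is the union of those contained in $U$. For $p\in\cP$, the \emph{period} $\tau(p)$ is the minimal period, and $L_p$ is the linearized Poincar\'e map at fixed $\mu$. The eigenvalues of $L_p$ are the \emph{multipliers}. The orbit is \emph{M\"obius} if $\det(I+L_p)<0$. If $L_p$ has a point of minimal period $k\ge1$, then $k\tau(p)$ is a \emph{virtual period of order $k$}. A \emph{generalized center} is an equilibrium whose linearization has a nonzero purely imaginary eigenvalue.

\subsection{Related continuation results}

Let $\gamma$ be a periodic orbit at $\mu=\mu_0$, with image $\Gamma\subset U$, and suppose that $1$ is not a multiplier. The implicit function theorem gives a local branch through $\Gamma$. Write $B^+$ and $B^-$ for its halves with $\mu>\mu_0$ and $\mu<\mu_0$. If $X\subset\cP$ contains the local branch, write $X^\pm$ for the component of $X\setminus\Gamma$ that contains $B^\pm$.

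\begin{Def}\label{def:cont}
The orbit $\gamma$ is \emph{P-globally continuable in $X$} if $X^+=X^-$, or if each of $X^+,X^-$ has one of the following properties:
\begin{enumerate}
\item[(a)] it is not contained in a compact subset of $U$;
\item[(b)] its closure in $U$ contains a generalized center;
\item[(c)] its periods are unbounded.
\end{enumerate}
It is \emph{globally continuable in $X$} if the same holds with virtual periods in (c). We omit ``in $X$'' when $X=\cP$.
\end{Def}

The first property implies the second, and both persist when $X$ is enlarged. The definitions in \cite{AMY83,AlY,KB} are worded in terms of all components left when $\Gamma$ is removed from its own component. We always read them as statements about the two components that continue the local branch. Our counterexamples are counterexamples under either reading.

\begin{Prop}[Mallet-Paret and Yorke \cite{MY}; Alligood and Yorke \cite{AlY}]\label{prop:AY}
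Let $U=Q\times\R$. If $\gamma$ is not M\"obius and no multiplier is a root of unity, then $\gamma$ is globally continuable. If the family is generic, then $\gamma$ is P-globally continuable.
\end{Prop}

M\"obius orbits must be excluded, by an example of Alligood, Mallet-Paret and Yorke \cite{AMY81}; see also \cite{AY83}. Chow \cite{Ch} treated virtual periods in dimensions three and four. We know of no earlier result deciding whether they are needed in higher dimensions. They remain the standard tool for non-generic families \cite{Fi19}.

The following is the main theorem of \cite{KB}.

\begin{Prop}[Kvalheim and Bloch {\cite[Thm~1]{KB}}]\label{prop:KB}
Let $\eta$ be a $C^1$ closed 1-form on $U$. Suppose that $1$ is not a multiplier of $\gamma$ and that $\ell:=|\int_\gamma\eta|>0$. Let $X_\ell$ and $X_{\le\ell}$ be the unions of the periodic orbits in $U$ with $|\int\eta|=\ell$ and $|\int\eta|\le\ell$. Then $X_{\le\ell}^+=X_{\le\ell}^-$, or for each sign either $X_\ell^\pm$ has one of the properties \textup{(a)--(c)} or $X_\ell^\pm\ne X_{\le\ell}^\pm$.
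\end{Prop}

The last alternative occurs, for instance, when the branch ends in a period halving. Proposition~\ref{prop:KB} then says nothing further about it.

Continuation in a fixed free homotopy class, in $(x,\mu,T)$-space, goes back to Fuller \cite{Fu} and has been developed by Savelyev \cite{Sa17}. Savelyev also observes that infinitely divisible classes obstruct compactness for closed geodesics \cite{Sa26}.

\subsection{Main results}

Let $c=[\gamma]$ be the free homotopy class of $\gamma$ in $U$, and let $c^m$ be the class of its $m$-fold cover. Let $\cP_c\subset\cP$ be the union of the periodic orbits $\alpha$ with $[\alpha]^k=c$ for some $k\ge1$.

\begin{Th}[Continuation with minimal periods]\label{th:main}
Let $f$ be a $C^1$ family and let $\gamma$ be a periodic orbit in $U$ without the multiplier $1$. If
\begin{equation}\label{eq:hyp}
c^m\ne c\qquad\text{for all }m\ge2,
\end{equation}
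then $\gamma$ is P-globally continuable in $\cP_c$, and hence in $\cP$.
\end{Th}

\begin{Rem}
Theorem~\ref{th:main} strengthens both the hypothesis and the conclusion of Proposition~\ref{prop:KB}. If $\int_\gamma\eta\ne0$, then \eqref{eq:hyp} holds and $\cP_c\subset X_{\le\ell}$. So $\gamma$ is P-globally continuable in $X_{\le\ell}$. This implies Proposition~\ref{prop:KB}, and it also covers the case $X_\ell^\pm\ne X_{\le\ell}^\pm$.

When $\pi_1(U)$ is abelian, \eqref{eq:hyp} is equivalent to the existence of $\eta$. In general it is weaker. If $\pi_1(U)$ is free, as for the complement of several parallel lines in $\R^3$, every noncontractible class satisfies \eqref{eq:hyp}, because passing to $c^m$ multiplies cyclically reduced length by $m$. This includes nontrivial commutators, on which all closed 1-forms vanish.
\end{Rem}

If virtual periods are allowed, or if the dimension is small, only the double cover matters.

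\begin{Th}[Virtual periods and low dimensions]\label{th:double}
Let $f$ be a $C^1$ family and let $\gamma$ be a periodic orbit in $U$ none of whose multipliers is a root of unity. Suppose that $c^2\ne c$ or that $\gamma$ is not M\"obius. Then $\gamma$ is globally continuable in $\cP_c$. If $Q$ is orientable and $n\le4$, then $\gamma$ is P-globally continuable in $\cP_c$.
\end{Th}

We claim no novelty for the non-M\"obius case (see \cite{AlY,Ch}), which comes out of the same proof. The next theorem is the converse of the previous two. Part (i) is the main construction of the paper. Part (ii) transplants the idea of \cite{AMY81} to a prescribed class.

\begin{Th}[Optimality]\label{th:sharp}
Let $Q$ be orientable, let $U=Q\times\R$, and let $c$ be a free homotopy class.
\begin{enumerate}
\item[(i)] If $n\ge5$ and $c^m=c$ for some $m\ge2$, there is a $C^\infty$ family with a hyperbolic attracting orbit in the class $c$ that is not P-globally continuable.
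\item[(ii)] If $n\ge4$ and $c^2=c$, there is a $C^\infty$ family with a hyperbolic M\"obius orbit in the class $c$ that is not globally continuable.
\end{enumerate}
\end{Th}

Together the three theorems give a complete answer in dimensions $n\ge4$.

\begin{Co}\label{co:iff}
Let $Q$ be orientable with $n\ge4$, and let $U=Q\times\R$. The hyperbolic periodic orbits of class $c$, in all $C^1$ families, are
\begin{itemize}
\item all globally continuable if and only if $c^2\ne c$;
\item all P-globally continuable if and only if $c^2\ne c$, when $n=4$;
\item all P-globally continuable if and only if $c^m\ne c$ for every $m\ge2$, when $n\ge5$.
\end{itemize}
\end{Co}

Attracting orbits are not M\"obius, so the trivial class gives the following.

\begin{Co}\label{co:virtual}
For $Q=\R^n$, the genericity assumption in Proposition~\ref{prop:AY} can be dropped if and only if $n\le4$. For $n\ge5$, P-global continuability fails even for stable orbits of $C^\infty$ families.
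\end{Co}

Our examples use flat functions, and we do not know whether Theorem~\ref{th:sharp}(i) has a real-analytic version. We prove no converse for $n=3$, where linking gives further obstructions \cite{AY83}.

\subsection{Outline}
In \S\ref{sec:generic} we attach a 1-manifold of periodic orbits to each generic family. In \S\ref{sec:nongeneric} we pass to the limit and prove Theorems~\ref{th:main} and~\ref{th:double}. Theorem~\ref{th:sharp} is proved in \S\ref{sec:examples}, which is independent of the two sections before it. Appendix~\ref{app} lists the differential topology that it uses.

\section{Generic families}\label{sec:generic}

\subsection{Background}
For a family $g$, let $\cD_g$ be the open set of $(p,T)\in U\times(0,\infty)$ such that $g(p)\ne0$ and the trajectory of $p$ exists and stays in $U$ during $[0,T]$. Put
\[
\Pi_g=\{(p,T)\in\cD_g:\Phi_g^T(p)=p\}.
\]
This set is closed in $\cD_g$, and the circle acts on it by $s\cdot(p,T)=(\Phi_g^{sT}(p),T)$, $s\in\R/\Z$. The free homotopy class of the loop $s\mapsto\Phi_g^{sT}(p)$ is locally constant on $\Pi_g$.

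We use two published results. Convergence of families always refers to the compact-open $C^1$ topology.

\begin{Lem}[{\cite[Prop.~3.2]{CMY}, \cite[\S4]{Fi88}}]\label{lem:virtual}
Let $g_i\to f$, and let $p_i\to p$ be periodic points of $g_i$ whose periods converge to $T<\infty$. Assume that the $f$-trajectory of $p$ exists on $[0,T]$. Then $T>0$. If $f(p)=0$, then $p$ is a generalized center. Otherwise $p$ is periodic and $T$ is one of its virtual periods.
\end{Lem}

The second result is Sotomayor's theorem \cite{So}, in the form given in \cite[Appendix]{AlY} and \cite[\S2.1]{KB}. There is a set $\cK$ of $C^5$ families, dense among the $C^1$ families, all of whose periodic orbits are of one of three types.
\begin{itemize}
\item Type 0: no multiplier is a root of unity.
\item Type 1: a nondegenerate saddle-node, with a simple multiplier $1$ and no other root of unity.
\item Type 2: a nondegenerate period doubling, with a simple multiplier crossing $-1$ at nonzero speed and no other root of unity.
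\end{itemize}
For $g\in\cK$, the quotient $\Pi_g/S^1$ therefore has the following local form. Near $(p,\tau(p))$ it is an open arc of simply covered orbits. Near $(p,2\tau(p))$ it consists of the double covers of the orbits on that arc and, for type 2 only, one further arc of simply covered orbits that ends at $(p,2\tau(p))$.

\subsection{Continuation for generic families}
We keep all simply covered orbits and the double covers of M\"obius orbits. This bookkeeping comes from the bifurcation approach to the Fuller index in \cite{CM} and from the snakes of \cite{MY}. Define
\[
\cM_g=\{(p,T)\in\Pi_g:\ T=\tau(p),\ \text{ or }\ T=2\tau(p)\text{ and }\det(I+L_p)\le0\}.
\]

\begin{Lem}\label{lem:manifold}
For $g\in\cK$, the set $\cM_g$ is closed in $\Pi_g$, and $\cM_g/S^1$ is a 1-manifold without boundary.
\end{Lem}

\begin{proof}
Let $(p_i,T_i)\in\cM_g$ converge to $(p,T)\in\Pi_g$. After passing to a subsequence, there are two cases.

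If $T_i=\tau(p_i)$, then $T$ is a virtual period of $p$. So either $T=\tau(p)$, or $p$ has type 2 and $T=2\tau(p)$. Both give $(p,T)\in\cM_g$.

If $T_i=2\tau(p_i)$, then $\tau(p_i)$ tends to $\tau(p)$ or to $2\tau(p)$. The second limit would give
\[
\det(I+L_{p_i})\to\det(I+L_p^2)=|\det(I+\sqrt{-1}\,L_p)|^2>0,
\]
which is impossible. So $T=2\tau(p)$, and $\det(I+L_p)\le0$ by continuity. This proves closedness.

Near $(p,\tau(p))$, and near $(p,2\tau(p))$ for a M\"obius orbit, $\Pi_g/S^1$ is an arc lying entirely in $\cM_g/S^1$. At a type 2 orbit, $\det(I+L)$ changes sign along the arc of double covers. So $\cM_g/S^1$ contains exactly half of that arc, together with the bifurcating arc, and these two pieces join to form an open arc.
\end{proof}

\section{Non-generic families}\label{sec:nongeneric}

Let $f$ be a $C^1$ family and let $\gamma$ be an orbit of period $\tau$ without the multiplier $1$. Following \cite{AlY,KB}, choose $g_i\in\cK$ with $g_i\to f$. Let $\cM$ be the set of points of $\cD_f$ that are subsequential limits of points of $\cM_{g_i}$. It is a closed subset of $\Pi_f$. By Lemma~\ref{lem:virtual},
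\begin{equation}\label{eq:V}
(p,T)\in\cM\ \Longrightarrow\ T\text{ or }T/2\text{ is a virtual period of }p.
\end{equation}

The implicit function theorem gives $\delta>0$ and an open neighborhood $\cV\subset\cD_f$ of $\widehat\Gamma:=\Gamma\times\{\tau\}$ with the following property. For all $g$ near $f$, the set $\Pi_g\cap\cV$ is a cylinder of simply covered orbits $\widehat\Gamma^g_\mu$, one for each $|\mu-\mu_0|<2\delta$, depending continuously on $(g,\mu)$. In particular $\Pi_f\cap\cV\subset\cM$. Put
\[
\cV^-=\cV\cap\{\mu_0-\delta<\mu<\mu_0\},
\]
and let $\cC$ be the component of $\cM\setminus\cV^-$ that contains $\widehat\Gamma$.

\begin{Lem}\label{lem:limit}
The set $\cC$ is noncompact or contains $\widehat\Gamma^f_{\mu_0-\delta}$.
\end{Lem}

\begin{proof}
Suppose that neither holds. A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. Hence there is an open set $\cO\supset\cC$, with compact closure in $\cD_f$, such that $\partial\cO$ misses $\cM\setminus\cV^-$ and $\overline\cO$ misses $\widehat\Gamma^f_{\mu_0-\delta}$.

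For large $i$ we have $\overline\cO\subset\cD_{g_i}$, and $\widehat\Gamma^{g_i}_{\mu_0}$ lies in $\cO$ while $\widehat\Gamma^{g_i}_{\mu_0-\delta}$ misses $\overline\cO$. By Lemma~\ref{lem:manifold}, $(\cM_{g_i}\setminus\cV^-)/S^1$ is a 1-manifold whose only boundary points are these two orbits. The component of the first is therefore noncompact or contains the second. Its preimage is connected and closed in $\cD_{g_i}$, so in either case it meets $\partial\cO$. Letting $i\to\infty$ gives a point of $\cM\setminus\cV^-$ on $\partial\cO$, a contradiction.
\end{proof}

Write $k(p,T)=T/\tau(p)$ for the covering multiplicity.

\begin{Lem}\label{lem:mult}
Suppose that $\cC$ contains no multiple cover of $\gamma$, that $\cP_c^+\ne\cP_c^-$, and that $\cP_c^+$ has none of the properties \textup{(a)--(c)}. Then:
\begin{enumerate}
\item $\cC$ projects into $\cP_c^+\cup\Gamma$, and $k$ and $T$ are unbounded on $\cC$.
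\item There is $D\ge2$ such that every sequence $(p_i,T_i)\to(p,T)$ in $\cC$ has a subsequence along which $k(p,T)=d\,k(p_i,T_i)$. Here $d\le D$ is the order of a virtual period of $p$.
\end{enumerate}
\end{Lem}

\begin{proof}
Near $\widehat\Gamma$, the set $\cC$ is a collar $\widehat\Gamma\times[0,\delta)$, so $\cC\setminus\widehat\Gamma$ is connected. Every loop in $\cC$ has class $c$. The projection of $\cC\setminus\widehat\Gamma$ is thus a connected subset of $\cP_c\setminus\Gamma$ containing $B^+$, and so it lies in $\cP_c^+$. Since $\cP_c^+\ne\cP_c^-$, Lemma~\ref{lem:limit} shows that $\cC$ is noncompact.

The closure $K$ of $\cP_c^+$ in $U$ is compact and invariant. By Lemma~\ref{lem:virtual} it consists of periodic points, with periods in some interval $[\tau_0,\tau_1]\subset(0,\infty)$. The sets $\Pi_f\cap(K\times(0,T_1])$ are therefore compact. As $\cC$ is closed in $\Pi_f$, this proves (1).

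For (2), pass to a subsequence along which $\tau(p_i)$ converges. The limit is a virtual period $d\tau(p)$, and $d\le D:=\max(2,\tau_1/\tau_0)$. The integers $k(p_i,T_i)$ converge to $k(p,T)/d$, so they eventually equal it.
\end{proof}

In the two proofs below, symmetry allows us to treat only the sign $+$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
All loops in $\cC$ have class $c$, so by \eqref{eq:hyp} none is a multiple cover of $\gamma$. If the theorem fails, Lemma~\ref{lem:mult} applies. By part (2), the largest divisor of $k$ having no prime factor $\le D$ is locally constant on $\cC$. It equals $1$ on $\widehat\Gamma$. Hence all values of $k$ on $\cC$ are products of primes $\le D$.

Choose $(p_i,T_i)\in\cC$ with strictly increasing multiplicities $k_i$. Pass to a subsequence along which $p_i$ and $\tau(p_i)$ converge. The simply covered orbits through the $p_i$ then converge uniformly as loops in $U$, so we may assume that they all have the same class $b$. Thus $b^{k_i}=c$ for all $i$.

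Dickson's lemma \cite{Di} states that every infinite sequence in $\Z_{\ge0}^s$ has a term that is coordinatewise at most some later term. Applied to the exponents in the prime factorizations of the $k_i$, it gives $i<j$ and $m\ge2$ with $k_j=mk_i$. Then
\[
c=b^{k_j}=(b^{k_i})^m=c^m,
\]
contrary to \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:double}]
The only virtual period of $\gamma$ is $\tau$. By Lemma~\ref{lem:virtual}, a multiple cover of $\gamma$ in $\cC$ must be the double cover, and it must be a limit of double covers of orbits with $\det(I+L)\le0$ and periods tending to $\tau$. Then $\gamma$ is M\"obius and $c^2=c$, which is excluded. So $\cC$ contains no multiple cover of $\gamma$.

Suppose that $\cP_c^+\ne\cP_c^-$ and that $\cP_c^+$ has none of the properties (a)--(c). Lemma~\ref{lem:mult}(1) and \eqref{eq:V} show that the virtual periods on $\cP_c^+$ are unbounded. This proves the first assertion.

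Now let $Q$ be orientable with $n\le4$. We derive a contradiction from the same supposition. Let $(p,T)\in\cC$ have $k(p,T)>2D$. By \eqref{eq:V}, $L_p$ has a point of minimal period $e>D\ge2$, so it has a pair of nonreal eigenvalues that are roots of unity. There is at most one further eigenvalue, and it is positive because $\det L_p>0$. Hence $1$ and $e$ are the only orders of virtual periods of $p$. So $d=1$ in Lemma~\ref{lem:mult}(2), and $k$ is constant near $(p,T)$.

Thus $\{k>2D\}$ is open in $\cC$. The set $\{k\le2D\}$ is also open, by Lemma~\ref{lem:mult}(2), and it contains $\widehat\Gamma$. Since $\cC$ is connected, $k$ is bounded, contrary to Lemma~\ref{lem:mult}(1).
\end{proof}

\section{Examples}\label{sec:examples}

We prove Theorem~\ref{th:sharp}(i) in \S\S\ref{sec:loop}--\ref{sec:assemble} and Theorem~\ref{th:sharp}(ii) in \S\ref{sec:mobius}.

Here is the idea of the first construction. An attracting orbit is born from a compact set of short periodic orbits. It stays near one of them, its axis, and closes up after $q$ turns along the axis. The axis travels around a loop of short orbits, and each round multiplies $q$ by $m$. Infinitely many rounds take place as $\mu\downarrow0$. Once in every round, the attracting orbit is pushed through an equilibrium away from the short orbits. This breaks its branch into separate arcs, and only the first arc remains attached to the short orbits.

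In this section $S^1=\R/2\pi\Z$ and smooth means $C^\infty$. We put $E(s)=e^{-1/s}$ for $s>0$ and $E(s)=0$ for $s\le0$. Labels (T1)--(T3) refer to Appendix~\ref{app}.

\subsection{A loop of short orbits}\label{sec:loop}
Assume that $n\ge5$ and $c^m=c$. Write $z=x+iu$, and consider the block
\[
N=\{(\phi,y,z)\in S^1\times\C\times\C:\ |y|\le5,\ -5\le x\le25,\ |u|\le5\}.
\]
Let $R$ be the vector field on $N$ given by
\begin{equation}\label{eq:R}
\dot\phi=\omega_1(x),\qquad \dot y=(i\omega_2(x)-\kappa(x))y,\qquad \dot z=0.
\end{equation}
The coefficients are smooth and real, with $1\le\omega_1\le m$. The function $\kappa$ is positive on $(5,15)$ and zero elsewhere. We require $(\omega_1,\omega_2)=(m,1)$ for $x\le5$ and $(\omega_1,\omega_2)=(1,\beta)$ for $x\ge15$, where $\beta\in\{0,1\}$ is still to be chosen.

For $x\le5$, the orbits with $y\ne0$ wind $m$ times along the block. We join one of them to the far end of the block by a handle filled with periodic orbits.

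\begin{Lem}\label{lem:loop}
For a suitable $\beta$ there are a 5-manifold $W\supset\operatorname{int}N$, extensions of $R$ and $u$ to $W$, and an open embedding $W\times\R^{n-5}\to Q$ with the following properties.
\begin{enumerate}
\item The circle $\{y=z=0\}$ has class $c$.
\item The function $u$ has no critical points, and $Ru=0$.
\item Let $\Omega$ be $W$ with the subsets $\{5\le x\le15\}$ and $\{x\le5,\ y=0\}$ of $\operatorname{int}N$ removed. Then $\Omega$ is open and connected, and $R$ generates a free circle action of period $2\pi$ on it. It contains a nonempty invariant open set disjoint from $N$.
\end{enumerate}
Every periodic orbit of $R$ has period in $[2\pi/m,2\pi]$.
\end{Lem}

\begin{proof}
An embedded circle of class $c$ has trivial normal bundle. So it has a neighborhood with coordinates $(\phi,y,z,w)\in S^1\times\C^2\times\R^{n-5}$, and this contains $\bar N=N\times\{|w|\le1\}$. For small $v=v_1+iv_2$, $u$ and $w$, and a sign $\varsigma=\pm1$, define
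\begin{align*}
\iota_0(\phi,t,v,u,w)&=(\phi,\ e^{i\beta\phi}v,\ 25+t+iu,\ w)&&\text{for $t$ near }0,\\
\iota_1(\phi,t,v,u,w)&=(m\phi,\ (6-t)e^{i(\phi+\varsigma v_1)},\ v_2+iu,\ w)&&\text{for $t$ near }1.
\end{align*}
Both maps are embeddings, preserve $u$ and $w$, and carry $\partial_\phi$ to the field \eqref{eq:R}.

Setting $(v,u,w)=0$ gives collars of two circles in $\partial\bar N$, of classes $c$ and $c^m=c$. By (T1), these collars extend to an embedded annulus $S^1\times[0,1]\to Q$ that meets $\bar N$ only in its boundary. The annulus does not depend on $\beta$ or $\varsigma$.

Its normal bundle is orientable, hence trivial, and $\iota_0,\iota_1$ frame this bundle at the two ends. Choose $\varsigma$ so that the orientations agree. The remaining obstruction to extending the framing lies in $\pi_1SO(n-2)=\Z/2$. Changing $\beta$ changes the obstruction by the generator, so it vanishes for one value of $\beta$. By the tubular neighborhood theorem, $\iota_0$ and $\iota_1$ then extend to an embedding $\iota$ of
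\[
S^1\times(-\epsilon,1+\epsilon)\times\{|v|,|u|,|w|<\epsilon\}
\]
whose part with $0<t<1$ misses $\bar N$.

Let $W$ be the union of $\operatorname{int}N$ and the handle $\iota(\{w=0\})$. On the handle put $R=\iota_*\partial_\phi$ and use the coordinate $u$. Then $W\times\{|w|<\epsilon\}$ is an open subset of $Q$, and (1)--(3) hold. Outside $\Omega$ the periodic orbits have period $2\pi$, or lie in $\{y=0\}$ and have period $2\pi/\omega_1(x)$.
\end{proof}

Next we prepare the place where branches will be broken. Choose an embedding
\[
e^*:S^1\times\{|y|\le3,\ |z|\le15\}\to\Omega\setminus N
\]
that carries $\partial_\phi$ to $R$. In these coordinates write $z=re^{i\psi}$ and define
\[
\rho=E(1-|y|^2)\,E(1-(r-5)^2),\qquad
R_\infty=R+\rho\sin^2(\psi/2)\,\partial_\psi,\qquad
Z=\{y=0,\ z=-5\}.
\]
Extend $\rho$ by zero. The set $\Omega'=\Omega\setminus\supp\rho$ is connected and invariant, and $R_\infty=R$ on it.

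\subsection{An orbit winding about an axis}\label{sec:states}
We describe the dynamics by a vector field together with a Lyapunov function. A gradient term will be added in \S\ref{sec:assemble}.

\begin{Def}\label{def:state}
A \emph{state} is a triple $(g,O,V)$, where $g$ is a smooth vector field on $W$, $O\subset W$ is open and relatively compact, and $V:O\to\R$ is smooth, such that:
\begin{enumerate}
\item[(S1)] $O$ is forward invariant under $g$, and $g=R_\infty$ outside $O$;
\item[(S2)] $gV\le0$ on $O$;
\item[(S3)] the critical set of $V$ is empty or is a single periodic orbit $\sigma$ of $g$, along which $V$ has a transversally nondegenerate minimum.
\end{enumerate}
In a \emph{path} of states, $g_\nu$ depends smoothly on $\nu$, the set $\bigcup_\nu O_\nu\times\{\nu\}$ is open, $V$ is smooth on that set, and $\sigma_\nu$ moves continuously where it exists.
\end{Def}

All our Lyapunov functions have the same form. Fix a smooth nonincreasing function $\chi_0$ on $[0,\infty)$ that equals $1$ on $[0,2]$, is positive on $[0,3)$, and vanishes on $[3,\infty)$. Call a smooth function $b(\phi,y,\psi)\in[0,1]$ a \emph{bump} if it has no critical points in $\{0<b<1\}$ and $\{b=1\}$ is a circle of transversally nondegenerate maxima. For a bump $b$ and $0\le a\le1$, put
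\begin{equation}\label{eq:Lyap}
V=\tfrac12r^2-a(1+r)\,\chi_0(3r/2)\,b,\qquad r>0.
\end{equation}
For $r\ge4/3$ we have $\partial_rV\ge r-1>0$. For $r<4/3$ the critical points are the solutions of $r=ab$, $a\,db=0$. So there are none if $a=0$. If $a>0$, the critical set is the circle $\{r=a,\ b=1\}$, and it is a transversally nondegenerate minimum. The second term of \eqref{eq:Lyap} vanishes for $r\ge2$.

Let $b_*(v)=E(1-|v|^2)/E(1)$ for $v\in\R^3=\R\times\C$. For an integer $q\ge1$, the function
\[
b_q(\phi,y,\psi)=b_*(\phi-q\psi,\ y),
\]
with $\phi-q\psi$ taken in $[-\pi,\pi]$, is a bump. It is supported in $\{|y|\le1\}$ and is a nonincreasing function of $|y|$.

A \emph{tube} is an embedding $e:S^1\times\{|y|\le3,\ |z|\le3\}\to\Omega'$ that carries $\partial_\phi$ to $R$. In the coordinates of a tube, write $z=re^{i\psi}$ and $\chi(y,z)=\chi_0(|y|)\chi_0(|z|)$. Define $\Sigma_q(e)$ by
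\begin{equation}\label{eq:standard}
g=R_\infty+q^{-1}\chi\,\partial_\psi,\qquad O=\{\chi>0,\ r>0\},\qquad V\text{ as in \eqref{eq:Lyap} with }a=1,\ b=b_q.
\end{equation}
The field $\chi\partial_\psi$ is smooth and vanishes at $r=0$. The flow of $g$ preserves $r$ and $y$, and it preserves $\phi-q\psi$ where $\chi=1$. Since $\chi=1$ on the support of the second term of \eqref{eq:Lyap}, we get $gV=0$. So $\Sigma_q(e)$ is a state. It is unchanged if $e$ is precomposed with $y\mapsto\bar y$.

Besides the restriction of $e^*$ to $|z|\le3$, we use two tubes in $N$:
\[
e_0(\phi,y,z)=(\phi,\ e^{i\beta\phi}y,\ 20+z),\qquad
e_1(\phi,y,z)=(m\phi,\ e^{i\phi}(\tfrac12+\epsilon y),\ z).
\]
Here $\epsilon>0$ is so small that $e_1$ is an embedding into $\{0<|y|<1\}$.

\subsection{One round of the loop}

\begin{Lem}\label{lem:round}
There is a compact set $L\subset W$ such that, for every $q\ge1$, there is a path of states $(g_s,O_s,V_s)$, $0\le s\le1$, from $\Sigma_q(e_0)$ to $\Sigma_{mq}(e_0)$ with the following properties.
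\begin{enumerate}
\item The path is constant near its ends, and $O_s\subset L$.
\item The orbit $\sigma_s$ exists for all $s$, and it meets $Z$ for some $s\in(0,1)$.
\item For every $k$, the $C^k$ norm of $g_s-R_\infty$ on $W\times[0,1]$ is at most $C_kq^{-1/2}$, with $C_k$ independent of $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
We concatenate five steps. Each is parametrized independently of $q$ and is constant near its ends.

\emph{Step 1: from $e_0$ to $e^*$.} By (T2), there is an isotopy of tubes $e_s$ from $e_0$ to the restriction of $e^*$, up to $y\mapsto\bar y$. Fix one, and use the states $\Sigma_q(e_s)$.

\emph{Step 2: passing through $Z$.} Work in the coordinates of $e^*$. Put $\theta=1/q$ and
\[
\omega=(\rho+\theta)\sin^2(\psi/2)+\frac{\theta^2}{\rho+\theta}\cos^2(\psi/2)>0.
\]
The product of the two coefficients is $\theta^2$, and they do not depend on $\psi$. Hence $\int_0^{2\pi}d\psi/\omega=2\pi/\theta$, and
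\[
\tilde\psi=\theta\int_0^\psi\frac{d\psi'}{\omega}
\]
is a smooth angular coordinate with $\omega\,\partial_\psi\tilde\psi=\theta$. Where $\rho=0$ we have $\omega=\theta$ and $\tilde\psi=\psi$.

For $1\le\varrho\le5$, put $\chi_\varrho=\chi(y,z/\varrho)$ and
\[
g=R_\infty+\chi_\varrho\,\bigl(\omega-\rho\sin^2(\psi/2)\bigr)\,\partial_\psi,\qquad O=\{\chi_\varrho>0,\ r>0\}.
\]
Let $V$ be the function in \eqref{eq:standard}, with $(r,\psi)$ replaced by $(r/\varrho,\tilde\psi)$. The flow preserves $r$ and $y$. Where $\chi_\varrho=1$ we have $g=\partial_\phi+\omega\partial_\psi$, so the flow also preserves $\phi-q\tilde\psi$ there. Thus $gV=0$, and we have a state, with
\[
\sigma=\{y=0,\ r=\varrho,\ \phi=q\tilde\psi\}.
\]
For $\varrho=1$ this state is $\Sigma_q(e^*)$, because $\rho=0$ for $r\le4$. For $\varrho=5$ the orbit $\sigma$ meets $Z$. Let $\varrho$ go from $1$ to $5$ and back.

To check (3) in this step, write
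\[
\omega-\rho\sin^2(\psi/2)=\theta\Bigl(\sin^2(\psi/2)+\frac{\theta}{\rho+\theta}\cos^2(\psi/2)\Bigr).
\]
The bracket equals $1$ for $r\le4$. For $k\ge1$, the root $\rho^{1/2k}$ is smooth, and
\[
\frac{\theta}{\rho+\theta}=F\bigl(\theta^{-1/2k}\rho^{1/2k}\bigr),\qquad F(t)=\frac1{1+t^{2k}}.
\]
All derivatives of $F$ are bounded on $\R$. So the bracket has $C^k$ norm $O(\theta^{-1/2})$, which gives (3).

\emph{Step 3: from $e^*$ to $e_1$.} Proceed as in Step 1.

\emph{Step 4: multiplying $q$ by $m$.} Use the coordinates of $N$, with $z=re^{i\psi}$. In the region concerned, $R$ is the field $\dot\phi=m$, $\dot y=iy$. The state $\Sigma_q(e_1)$ has
\[
g=R+q^{-1}\chi^1(\phi,y)\,\chi_0(r)\,\partial_\psi,
\]
where $\chi^1$ is $R$-invariant and supported in $\{|y|<1\}$. Its Lyapunov function is \eqref{eq:Lyap}, with $a=1$ and a bump $b$ supported in $\{\chi^1=1\}$. We extend $b$ by zero.

First interpolate linearly from $\chi^1$ to $\chi_0(|y|)$, keeping the formula for $V$. Let $O$ be the set where $r>0$ and the coefficient of $\partial_\psi$ is positive. The interpolated function is $R$-invariant and equals $1$ on $\supp b$, so we have states throughout.

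Now $g=R+q^{-1}\partial_\psi$ on $\{|y|\le2,\ r\le2\}$. On the space of $(\phi,y,\psi)$ with $|y|<2$, this field generates a free circle action. The quotient is a solid torus with coordinates
\[
\xi=\phi-mq\psi,\qquad \upsilon=e^{-iq\psi}y.
\]
Both $b$ and $b_{mq}$ are invariant. On the quotient, each is $b_*$ transported by an embedding of the closed unit ball of $\R^3$. For $b_{mq}$ the embedding is the inclusion, and for $b$ it is $(\xi',y')\mapsto(m\xi',\ e^{i\xi'}(\tfrac12+\epsilon y'))$. By (T2), these embeddings are isotopic up to a reflection, which preserves $b_*$. We obtain a path of invariant bumps from $b$ to $b_{mq}$, supported in $\{|y|<2\}$. Inserting it in \eqref{eq:Lyap} gives a path of states with $g$ and $O$ fixed.

\emph{Step 5: returning to $e_0$.} Let $z_0$ move along the real axis from $0$ to $20$. Write $z-z_0=re^{i\psi}$ and $\chi=\chi_0(|y|)\chi_0(r)$, and put
\[
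g=R+\frac{\omega_1(x)}{mq}\,\chi\,\partial_\psi,\qquad O=\{\chi>0,\ r>0\}.
\]
Let $V$ be \eqref{eq:Lyap} with $a=1$ and $b=b_{mq}$. Along the flow, $r$ is constant and $|y|$ is nonincreasing, so $O$ is forward invariant. Where $\chi=1$, the angle $\phi-mq\psi$ is constant and therefore $gb_{mq}\ge0$. This gives (S2). The critical circle $\{y=0,\ r=1,\ \phi=mq\psi\}$ is an orbit of $g$, which gives (S3). For $z_0=0$ we have $\omega_1=m$ on $O$, and this is the final state of Step 4. For $z_0=20$ we have $\omega_1=1$ on $O$, and this is $\Sigma_{mq}(e_0)$.

In Steps 1, 3, 4 and 5, the family $q(g_s-R_\infty)$ does not depend on $q$, so (3) holds there too. In all five steps the sets $O_s$ do not depend on $q$, and they lie in a fixed compact set.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}(i)}\label{sec:assemble}

\subsubsection{Infinitely many rounds}
We define a path of states for $\nu>0$, made constant in $\nu$ to infinite order where its pieces are joined.
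\begin{itemize}
\item For $\nu\le1$, let $g_\nu=R_\infty$ and $O_\nu=\varnothing$.
\item For $1<\nu\le2$, use \eqref{eq:standard} with $e=e_0$ and $q=1$, but take $a=0$ and multiply $\chi\partial_\psi$ by a factor that increases from $0$ to $1$.
\item For $2\le\nu\le3$, raise $a$ from $0$ to $1$, with $a>0$ for $\nu>2$. We arrive at $\Sigma_1(e_0)$.
\item For $j+3\le\nu\le j+4$, $j=0,1,\dots$, use Lemma~\ref{lem:round} with $q=m^j$.
\end{itemize}
The orbit $\sigma_\nu$ exists exactly when $\nu>2$. There are $3<\nu_0<\nu_1<\cdots\to\infty$ such that $\sigma_{\nu_j}$ meets $Z$.

Set $\mu=1/\nu$, and put $g=R_\infty$ for $\mu\le0$. By Lemma~\ref{lem:round}(3), all derivatives of $g_\nu-R_\infty$ decay exponentially in $\nu$. The change of parameter costs only powers of $\nu$, so $g$ is smooth on $W\times\R$. Let $O\subset W\times(0,1)$ be the open set with slices $O_{1/\mu}$. From now on we regard $\sigma_\nu$ as a subset of $W\times\{1/\nu\}$.

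Enlarge $L$ so that it contains $\supp\rho$, and fix a Riemannian metric on $W$. Below, $\nabla$ is the gradient along $W$. Choose three smooth functions:
\begin{itemize}
\item $\vartheta:\R\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ outside $[-1,2]$;
\item $h\ge0$ on $W\times\R$, whose zero set is compact and contains $L\times[-1,2]$;
\item $\lambda>0$ on $O$, such that $\lambda\nabla V$ extends smoothly by zero to $W\times\R$, as in (T3).
\end{itemize}
Define a smooth family on $W$ by
\begin{equation}\label{eq:f}
f=R+\vartheta(\mu)(g-R)+h\nabla u-\lambda\nabla V.
\end{equation}

\begin{Lem}\label{lem:orbits}
The periodic points of \eqref{eq:f} in $O$ are exactly the points of the orbits $\sigma_\nu$, $\nu>2$, and these orbits are hyperbolic and attracting. The remaining periodic points form a compact set $K$. This set is disjoint from $Z\times[0,1]$, and its periods are at most $2\pi$.
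\end{Lem}

\begin{proof}
The field $f+\lambda\nabla V$ equals $g$ on $O$, so it leaves $O$ forward invariant. Its backward trajectories from points outside $O$ therefore stay outside $O$, where it equals $f$. Hence every periodic orbit of $f$ lies entirely inside or entirely outside $O$.

Inside $O$ we have $fV\le-\lambda|\nabla V|^2$, so periodic orbits lie in the critical set of $V$. Conversely, $f=g$ on $\sigma_\nu$, so $\sigma_\nu$ is an orbit of $f$. Near $\sigma_\nu$, both $V-V|_{\sigma_\nu}$ and $|\nabla V|^2$ are comparable to the squared distance from $\sigma_\nu$. This distance therefore decays at a uniform exponential rate, and all multipliers lie inside the unit circle.

Outside $O$ we have
\[
f=R+\vartheta\rho\sin^2(\psi/2)\,\partial_\psi+h\nabla u.
\]
Suppose that a periodic orbit outside $O$ meets $\{\vartheta\rho>0\}$. There $h=0$, and $y$ and $r$ are constant, so the orbit stays in this set. The equation $\dot\psi=\vartheta\rho\sin^2(\psi/2)$ then forces $\psi\equiv0$. On any other periodic orbit outside $O$ we have $\dot u=h|\nabla u|^2\ge0$, which forces $h\equiv0$.

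In both cases the orbit lies in $\{h=0\}$, misses $Z\times[0,1]$, and satisfies $f=R$. Its period thus lies in $[2\pi/m,2\pi]$. The set $\{h=0\}\setminus O$ is compact and $R$ has no zeros, so a limit of such orbits is again a periodic orbit outside $O$. Hence $K$ is compact.
\end{proof}

\subsubsection{Breaking the branch}
For $2<\nu\le3$, the orbit $\sigma_\nu$ has period $2\pi$ and class $c$. As $\nu\downarrow2$ it converges to the axis $\{y=0,\ z=20\}$ of $N$ at $\mu=1/2$, which lies in $K$. So
\[
K^*=K\cup\bigcup_{2<\nu\le3}\sigma_\nu
\]
is compact, misses $Z\times[0,1]$, and consists of periodic points of period at most $2\pi$.

Identify $W$ with $W\times\{0\}\subset W\times\R^{n-5}\subset Q$, and extend $f$ by $\dot w=-w$. Multiply the result by a smooth function $\Lambda\ge0$ that has compact support in $W\times\R^{n-5}\times\R$, equals $1$ near $K^*$, and vanishes on $Z\times[0,1]$. Extending by zero gives a smooth family on $Q$. Its periodic set $\cP$ is the union of those periodic orbits of \eqref{eq:f} on which $\Lambda>0$. In particular, $\cP$ contains $K^*$ and misses every $\sigma_{\nu_j}$.

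Let $\gamma$ be the orbit $\Gamma=\sigma_3$, at $\mu_0=1/3$. It is hyperbolic and attracting, and it has class $c$. Its half-branches $B^+$ and $B^-$ consist of the $\sigma_\nu$ with $\nu$ slightly less and slightly greater than $3$, respectively. Put $\nu_{-1}=3$ and
\[
S_j=\cP\cap\bigcup_{\nu_{j-1}<\nu<\nu_j}\sigma_\nu\qquad(j\ge0),
\]
so that $\cP$ is the disjoint union of $K^*$ and the $S_j$.

Each $S_j$ is open in $\cP\setminus\Gamma$, since $O$ is open. It is also closed in $\cP\setminus\Gamma$, since the union of the $\sigma_\nu$ with $\nu_{j-1}\le\nu\le\nu_j$ is compact and its two end orbits miss $\cP\setminus\Gamma$. The connected set $\cP^+$ contains $B^+\subset K^*$, so it meets no $S_j$. Therefore $\cP^+\subset K^*$, whereas $B^-\subset S_0$.

Thus $\cP^+\ne\cP^-$, and $\cP^+$ lies in a compact set that has no equilibria and has periods at most $2\pi$. So $\gamma$ is not P-globally continuable. \qed

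\begin{Rem}
The example is consistent with Proposition~\ref{prop:AY}. In the state $\Sigma_q(e_0)$ the axis has the multipliers $e^{\pm2\pi i/q}$, and hence the virtual period $2\pi q$.
\end{Rem}

\subsection{Proof of Theorem~\ref{th:sharp}(ii)}\label{sec:mobius}
Assume that $n\ge4$ and $c^2=c$. Take a neighborhood $S^1\times\C\times\R^{n-3}$ of a circle of class $c$, with coordinates $(\phi,y,w)$. Write $y=e^{i\phi/2}(v_1+iv_2)$, which defines $(v_1,v_2)$ up to sign. The system
\begin{equation}\label{eq:jug}
\dot\phi=1,\qquad\dot v_1=H(v_1),\qquad\dot v_2=-v_2,\qquad\dot w=-w
\end{equation}
is defined on the whole neighborhood if $H$ is odd. For any $H$ it is defined on $\{v_1\ne0\}$, where we take $v_1>0$ and $\phi\in\R/4\pi\Z$. Its periodic orbits correspond to the zeros of $H$. As $\mu$ increases, we run through three stages, each constant in $\mu$ near the points where it joins another.

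In the first stage, $H=v_1(v_1^2-s)$ and $s$ increases from $-1$ to $1$. Let $\gamma$ be the core circle at $s=-1/2$. It is hyperbolic and M\"obius. At $s=0$ the core undergoes a period doubling. At $s=1$ the periodic orbits are a sink $v_1=0$, of class $c$, and a saddle $v_1=1$.

In the third stage, use \eqref{eq:jug} on $\{v_1\ne0\}$ with $H=(v_1-1)(2-v_1)-s$, and let $s$ increase from $0$ to $1$. Initially the periodic orbits are a saddle $v_1=1$ and a sink $v_1=2$, of class $c^2$. They merge and disappear at $s=1/4$.

The second stage connects the other two. Near the saddle, interpolate linearly between the two functions $H$, keeping the simple zero at $v_1=1$. The two sinks are freely homotopic, so by (T1) they are isotopic in the complement of the saddle. Fix a metric on $Q$ that equals $d\phi^2+|dv|^2+|dw|^2$ near the two sinks. Along the isotopy, choose a field that has the moving circle as a positively oriented orbit and has negative definite normal linearization. These conditions are convex and hold at both ends, so a partition of unity in $\mu$ provides such a field. During this stage, define the family only in thin disjoint neighborhoods of the saddle and the sink, which contain no other periodic orbits.

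We now have a smooth family on an open subset of $Q\times\R$. The orbit $\gamma$ and the periodic orbits at larger values of $\mu$ form a compact set. Multiply by a compactly supported cutoff equal to $1$ near this set, and extend by zero. Since $\gamma$ is the only periodic orbit at its parameter value, $\cP^+\ne\cP^-$. The closure of $\cP^+$ is compact, contains no equilibria, and has bounded periods. Its only multipliers of modulus one are $\pm1$, so its virtual periods are bounded as well. Hence $\gamma$ is not globally continuable. \qed

\appendix
\section{Facts from differential topology}\label{app}

The following facts are standard; see \cite{Hi} for general position and the disc theorem.

\medskip\noindent
\textbf{(T1) General position.} In a manifold of dimension $n\ge4$, a homotopy of loops can be pushed off a given embedded circle, and hence off a tubular neighborhood of it, provided that its two ends already miss that neighborhood. For $n\ge4$, homotopic embedded circles are isotopic. For $n\ge5$, a map of an annulus that embeds a collar of the boundary can be approximated by an embedding that agrees with it on a smaller collar.

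\medskip\noindent
\textbf{(T2) The disc theorem.} Two embeddings of a closed $d$-dimensional ball or polydisc into a connected $d$-manifold are isotopic, after one of them is precomposed with a reflection if necessary.

Consequently any two tubes are isotopic through tubes, up to $y\mapsto\bar y$. Indeed, apply the disc theorem in $\Omega'/S^1$ and lift the isotopy to the principal circle bundle $\Omega'$. The end of the lift differs from the second tube by a map from the polydisc to $S^1$, and such a map is null-homotopic.

\medskip\noindent
\textbf{(T3) Flat factors.} Let $Y$ be a smooth vector field on an open subset $O$ of a manifold. There is a smooth $\lambda>0$ on $O$ such that $\lambda Y$ extends smoothly by zero. To see this, take a countable partition of unity $(\lambda_i)$ on $O$ with compact supports. Put $\lambda=\sum\epsilon_i\lambda_i$, with $\epsilon_i>0$ so small that $\epsilon_i\lambda_iY$ has $C^i$ norm at most $2^{-i}$.

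\end{document}
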